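# Freezing one curve: a short proof of the approximation schemes for dynamic time warping and edit distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Fox, Pan and Ying showed that dynamic time warping (DTW) and geometric edit distance (ED) can be $(1+\varepsilon)$-approximated in near-linear time for packed and bounded curves, and in subquadratic time for backbone sequences. We give a short proof of all their bounds. The algorithm recursively cuts the dynamic programming table into quarters, and stops when one of the two subsequences can be replaced by a single point. It needs no geometric data structure and no initial estimate of the answer.

## 1. Introduction

Let $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_n)$ be sequences in $\mathbb R^d$, with $d$ fixed. Assume $2\le m\le n$; for $m=1$ the usual dynamic program takes linear time. Write $|xy|$ for Euclidean distance. Distances and arithmetic operations take constant time.

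- $\mathrm{dtw}(P,Q)$ is the minimum of $\sum|p_iq_j|$ over the pairs $(i,j)$ of a path from $(1,1)$ to $(m,n)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$.
- $\mathrm{ed}(P,Q)$ is the minimum cost of an order-preserving matching between $P$ and $Q$. A matched pair costs its distance, and an unmatched point costs a given penalty $g>0$.

We identify a sequence with its polygonal curve. For $\kappa\ge1$, a sequence is

- *$\kappa$-packed* if its length inside every ball of radius $R$, counted with multiplicity, is at most $\kappa R$;
- *$\kappa$-bounded* if the subcurve between any two of its points $x,y$ lies in the union of the balls of radius $\frac\kappa2|xy|$ around $x$ and $y$;
- a *backbone* if non-consecutive vertices are more than $1$ apart and all edge lengths lie between two positive constants.

**Theorem.** *Let $0<\varepsilon<1$. For each of $\mathrm{dtw}(P,Q)$ and $\mathrm{ed}(P,Q)$, a number between the true value and $1+\varepsilon$ times it can be computed deterministically in time*

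1. *$O(\frac{\kappa}{\varepsilon}\,n\log n)$ if $P$ and $Q$ are $\kappa$-packed;*
2. *$O(\frac{\kappa^d}{\varepsilon^d}\,n\log n)$ if $P$ and $Q$ are $\kappa$-bounded;*
3. *$O(\frac1\varepsilon\, n^{2-1/d}\log n)$ if $P$ and $Q$ are backbones.*

### Previous work

The theorem is due to Agarwal, Fox, Pan and Ying [1, Theorems 1.1 and 1.2], except that their exponent for ED of backbones is the larger $2-1/(d+1)$. Theirs is the only proof of the full statement that I know. It has four stages:

1. Estimate the answer within a factor $O(n)$. For DTW this uses the Fréchet distance algorithm of [4].
2. Use a quadtree and a well-separated pair decomposition to cover the relevant part of the table by overlapping rectangles of nearly constant weight.
3. Sweep the rectangle boundaries, using a range-minimum structure extended to support insertions.
4. For ED, handle paths outside the rectangles with a second data structure and a second counting argument.

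Ying, Pan, Fox and Agarwal [10] gave a simpler DTW algorithm for packed curves. Its running time, $O(\frac{\kappa^2}{\varepsilon}n\log\sigma)$, depends on the spread $\sigma$ of the input, so it does not imply the theorem. Blank, Driemel, Har-Peled and Richter [6] recently found a simple decomposition into rectangles of nearly constant weight, based on balanced trees over the two sequences, and applied it to the Fréchet distance.

### What is new

We drop the requirement that the weights in a rectangle be nearly constant. That requirement is expensive. For the 2-packed input $p_i=q_i=2^i$, every such rectangle lies in a single row or column, so the total perimeter is quadratic. This is why [1] must estimate the answer and cut off very small and very large weights.

We ask instead that the weights be nearly constant along each row, or nearly constant along each column. Shortest paths in such a block still have a closed form; for ED this takes one additional test. Plain halving now produces disjoint blocks of small total perimeter. Stages 1 and 4 disappear, and stages 2 and 3 become one recursion. The better exponent for ED comes from treating backbones as a special case of packed curves.

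Several ingredients are known. Comparing the distance between two sets with the size of the *smaller* one is the idea of semi-separation [9]. Crossing a block of an alignment table by matrix searching is standard [3, 7]. The packing arguments in Section 5 are in the style of [1, 4, 8].

### Tools

We cite two textbook facts.

**Range minima** [5]. After linear preprocessing of an array, the minimum of any subarray can be found in constant time.

**SMAWK** [2]. Let $A$ be an $h\times h$ matrix whose entries can be evaluated in constant time. Suppose that for all $s<s'$ and $t<t'$,
$$A[s,t]>A[s,t']\quad\Longrightarrow\quad A[s',t]>A[s',t'].\tag{1}$$
Then all row minima of $A$ can be found in $O(h)$ time.

These facts only save one logarithmic factor (see Section 6).

## 2. Grid graphs and blocks

Both distances are shortest-path problems in a plane directed grid. Its edges go from $(i,j)$ to $(i+1,j)$ (horizontal), to $(i,j+1)$ (vertical), and to $(i+1,j+1)$ (diagonal). Let $\mu(v)$ be the distance from the lower left corner to $v$.

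- **DTW.** The grid is $\{1,\dots,m\}\times\{1,\dots,n\}$. Every edge entering $(i,j)$ has weight $|p_iq_j|$. Then $\mathrm{dtw}(P,Q)=|p_1q_1|+\mu(m,n)$.
- **ED.** The grid is $\{0,\dots,m\}\times\{0,\dots,n\}$. Horizontal and vertical edges have weight $g$. The diagonal entering $(i,j)$ has weight $\min\{|p_iq_j|,2g\}$. The truncation is harmless, since two gaps can replace a match. Thus $\mathrm{ed}(P,Q)=\mu(m,n)$.

For ED we prepend $p_0=p_1$ and $q_0=q_1$, so that every index names a point. This does not change the curves.

A *block* is the subgraph on $I\times J$, where $I$ and $J$ are intervals of at least two indices. Its *inputs* are the vertices on its left and bottom sides. Its *outputs* are those on its top and right sides.

A path from the lower left corner of the grid first meets a block at an input, and a path between two vertices of a block stays in the block. Hence every output $v$ satisfies
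$$\mu(v)=\min_{u\text{ input}}\bigl(\mu(u)+\operatorname{dist}(u,v)\bigr),\tag{2}$$
where $\operatorname{dist}$ is the distance within the block.

Call a label $D(v)$ *good* if $\mu(v)\le D(v)\le(1+\varepsilon)\mu(v)$. To *cross* a block is to compute good labels for its outputs, given good labels for its inputs. The inputs of the whole grid get exact labels by prefix sums. So it suffices to cross the whole grid.

## 3. Easy blocks

Consider a block $I\times J$. Define the *radius* of a subsequence as the largest distance from its first point to any of its points. Suppose that the radius of $P_I=(p_i)_{i\in I}$ is at most that of $Q_J$. Otherwise exchange the roles of $P$ and $Q$, and of rows and columns.

We call $P_I$ the *small side* of the block. Let $p$ be its first point and $r$ its radius. We freeze $P_I$ at $p$, and give each row $j\in J$ the cost
$$c_j=|pq_j|+r\quad\text{for DTW},\qquad c_j=\min\{|pq_j|+r,\;2g\}\quad\text{for ED}.$$
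Put $c_*=\min_{j\in J}c_j$. The block is *easy* if

- **(E1)** $|pq_j|\ge 3r/\varepsilon$ for all $j\in J$; and
- **(E2)** in the case of ED, also $c_j-c_*\le\varepsilon g$ for all $j\in J$.

Scanning the two subsequences tests this in $O(|I|+|J|)$ time.

**Lemma 1.** *In an easy block, each edge weight can be multiplied by a factor in $[1,1+\varepsilon]$ so that the resulting distances $\delta(u,v)$ can be evaluated in constant time, after $O(|J|)$ preprocessing.*

*Proof.* For $(i,j)\in I\times J$, condition (E1) gives $|p_iq_j|\ge 3r/\varepsilon-r\ge 2r/\varepsilon$. Therefore
$$|p_iq_j|\le|pq_j|+r\le|p_iq_j|+2r\le(1+\varepsilon)|p_iq_j|.\tag{3}$$

Let $u=(i,j)$ and $v=(i+a,j+b)$ with $a,b\ge0$; otherwise there is no path from $u$ to $v$. A path with $k$ diagonal edges has $a-k$ horizontal and $b-k$ vertical edges, where $0\le k\le\min\{a,b\}$. It enters each of the rows $j+1,\dots,j+b$ from below exactly once. Put $S=c_{j+1}+\dots+c_{j+b}$, and write $z_+=\max\{z,0\}$.

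*DTW.* Give every edge ending in row $t$ the weight $c_t$, as (3) allows. The non-horizontal edges of the path then cost exactly $S$. At least $(a-b)_+$ horizontal edges are needed. That many suffice, and all of them can be taken in the cheapest row. Hence
$$\delta(u,v)=S+(a-b)_+\cdot\min_{j\le t\le j+b}c_t.$$

*ED.* Give a diagonal edge ending in row $t$ the weight $c_t$, as (3) allows. Give a vertical edge ending in row $t$ the weight $g+c_t-c_*$, as (E2) allows. Horizontal edges keep the weight $g$. The path then costs $S+(a-k)g+(b-k)(g-c_*)$. Since $c_*\le2g$, this is least for $k=\min\{a,b\}$. Hence
$$\delta(u,v)=S+(a-b)_+\,g+(b-a)_+\,(g-c_*).$$

Prefix sums and range minima evaluate both formulas in constant time. ∎

**Lemma 2.** *An easy block can be crossed in $O(|I|+|J|)$ time.*

*Proof.* Give each output $v$ the label $\min_u\bigl(D(u)+\delta(u,v)\bigr)$, where $u$ ranges over the inputs. Each of the two summands is between $1$ and $1+\varepsilon$ times its counterpart in (2), so this label is good. It remains to compute the minima.

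Let $h=|I|+|J|-1$. Number the inputs $u_1,\dots,u_h$ and the outputs $v_1,\dots,v_h$ along the boundary, both from the upper left corner to the lower right corner. The inputs that can reach $v_s$ are those coordinatewise at most $v_s$. Their indices form a nonempty interval $[\alpha_s,\beta_s]$, and both $\alpha_s$ and $\beta_s$ are nondecreasing in $s$. Define
$$A[s,t]=\begin{cases}M+h-t,& t<\alpha_s,\\ D(u_t)+\delta(u_t,v_s),&\alpha_s\le t\le\beta_s,\\ M,&t>\beta_s,\end{cases}$$
where $M$ is a symbolic value larger than all entries of the middle kind. The desired labels are the row minima of $A$. By SMAWK it suffices to check (1).

Let $s<s'$, $t<t'$ and $A[s,t]>A[s,t']$. If $t<\alpha_{s'}$, then $A[s',t]$ exceeds every entry to its right, and we are done.

Otherwise $t\ge\alpha_{s'}\ge\alpha_s$. Then $A[s,t']<A[s,t]\le M$, which forces $t'\le\beta_s\le\beta_{s'}$. So all four entries in (1) are of the middle kind. The vertices $u_{t'},u_t,v_s,v_{s'}$ occur in this order around the block. By planarity, a shortest path from $u_t$ to $v_{s'}$ shares a vertex with a shortest path from $u_{t'}$ to $v_s$. Exchanging their tails gives
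$$A[s,t]+A[s',t']\le A[s',t]+A[s,t'],$$
and so $A[s',t]>A[s',t']$. ∎

## 4. The algorithm

To *halve* an interval $[i,i']$ is to replace it by $[i,\ell]$ and $[\ell,i']$, where $\ell=\lfloor(i+i')/2\rfloor$. An interval of two indices is left unchanged.

> **Cross**$(I\times J)$
>
> 1. If $|I|=|J|=2$, label the upper right vertex by minimizing over its three incoming edges.
> 2. Otherwise, if the block is easy, apply Lemma 2.
> 3. Otherwise *split* the block: halve $I$ and $J$, and call **Cross** on the at most four sub-blocks. Take the lower ones before the upper ones, each from left to right.

Every input of a sub-block is an input of the parent or an output of an earlier sub-block. Every output of the parent is an output of a sub-block. By induction, all labels are good, so the algorithm is correct for arbitrary $P$ and $Q$. Labels are passed as arrays, and a call takes $O(|I|+|J|)$ time apart from its recursive calls.

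The running time depends on one parameter. A *piece* is a contiguous subsequence. Pieces are *non-overlapping* if they share no edge of the curve. For a point $x$ and a number $\rho>0$, an *$(x,\rho)$-piece* is a piece that has diameter at least $\rho$ and has a vertex within distance $3\rho/\varepsilon$ of $x$.

Let $K\ge1$ be such that, for all $x$ and $\rho$, neither $P$ nor $Q$ has more than $K$ non-overlapping $(x,\rho)$-pieces. The algorithm does not need to know $K$.

**Lemma 3.** *Crossing the whole grid takes $O(Kn\log n)$ time.*

*Proof.* After $k$ rounds of halving, each sequence is divided into at most $2^k$ non-overlapping pieces, each with at most $\lceil n/2^k\rceil$ edges. So the recursion has depth at most $\lceil\log_2n\rceil$. The calls at depth $k$ correspond to distinct pairs of these pieces, and each costs $O(n/2^k)$.

Charge every block that is split at depth $k$ to its small side. Fix a piece, say $P_I$, with first point $p$ and radius $r$. Let $I\times J$ be charged to it.

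- Suppose (E1) fails. Then $r>0$, and $Q_J$ has a vertex within $3r/\varepsilon$ of $p$. Its diameter is at least $r$, because $P_I$ is the small side. So $Q_J$ is a $(p,r)$-piece.
- Suppose (E2) fails. Then $c_j+\varepsilon g<c_{j'}\le2g$ for some $j,j'\in J$. Hence $|pq_j|<2g$ and $|q_jq_{j'}|\ge c_{j'}-c_j>\varepsilon g$. So $Q_J$ is a $(p,\varepsilon g)$-piece.

Each piece is therefore charged at most $2K$ times, and at most $4K\,2^k$ blocks are split at depth $k$. Thus there are at most $16K\,2^k$ calls at depth $k+1$, and every depth costs $O(Kn)$. ∎

## 5. The three families

**Lemma 4.** *One can take $K=O(\kappa/\varepsilon)$ for $\kappa$-packed sequences, $K=O(\kappa^d/\varepsilon^d)$ for $\kappa$-bounded sequences, and $K=O(n^{1-1/d}/\varepsilon)$ for backbones.*

*Proof.* Repeating the first point does not affect $K$, so we ignore $p_0$ and $q_0$. Take $N$ non-overlapping $(x,\rho)$-pieces, in order along the curve. In the $t$-th piece choose a vertex $z_t$ with $|xz_t|\le3\rho/\varepsilon$.

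*Packed sequences.* The $t$-th piece has a vertex at distance at least $\rho/2$ from $z_t$. So it has length at least $\rho/2$ within distance $\rho/2$ of $z_t$, and hence within distance $4\rho/\varepsilon$ of $x$. Thus $N\rho/2\le4\kappa\rho/\varepsilon$, that is, $N\le8\kappa/\varepsilon$.

*Bounded sequences.* The subcurve from $z_s$ to $z_t$ has diameter at most $(\kappa+1)|z_sz_t|$. If $t\ge s+2$, it contains a whole piece, so $|z_sz_t|\ge\rho/(\kappa+1)$. The open balls of radius $\rho/(2\kappa+2)$ around $z_1,z_3,z_5,\dots$ are therefore disjoint. Comparing volumes gives $N\le2\bigl(1+6(\kappa+1)/\varepsilon\bigr)^d$.

*Backbones.* We show that a backbone is $O(n^{1-1/d})$-packed, so that the first case applies. (A similar estimate for low-density curves appears in [8].)

Let $L=O(1)$ bound the edge lengths, and consider a ball of radius $R$. Every edge meeting the ball has an even-indexed endpoint within $R+L$ of its centre. Even-indexed vertices are pairwise more than $1$ apart, and each lies on at most two edges. By volume, the number of edges meeting the ball is
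$$O\bigl(\min\{(R+1)^d,\;n\}\bigr)=O\bigl((R+1)\,n^{1-1/d}\bigr),$$
using $\min\{a,b\}\le a^{1/d}b^{1-1/d}$. Each edge has length at most $\min\{L,2R\}=O(R/(R+1))$ inside the ball. The total length is therefore $O(R\,n^{1-1/d})$. ∎

Lemmas 3 and 4 prove the theorem.

## 6. Remarks

**Correspondences.** Record the minimizing input for each computed label, and trace back from $(m,n)$. In each easy block, use the explicit path from the proof of Lemma 1. Since weights were only increased, the resulting alignment costs at most the reported value. For ED, read a truncated diagonal as two gaps.

**Other metrics.** Sections 2–4 use only the triangle inequality. The bound $O(Kn\log n)$ therefore holds in every metric space with constant-time distance queries.

**The role of the two tools.** Range minima can be replaced by a table of minima over all ranges whose length is a power of two. SMAWK can be replaced by scanning the middle row for its leftmost minimum and recursing on both sides, which is valid by (1). An easy block then costs $O(h\log h)$. This gives $O(Kn\log^2n)$ time with no cited result at all.
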